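\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dto}{\overset{d}{\to}}

\title[A short proof of convergence to extremal processes]{A short proof of weak convergence to extremal processes and record events for dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holland and Todd proved that, under a mixing condition and a recurrence condition, the rescaled maxima of an observable along the orbits of a measure preserving system converge to an extremal process in the Skorokhod $J_1$ topology. We give a short proof under the same hypotheses. A one-step recursion yields the joint law of the maxima over the cells of a grid, and a piecewise linear time change passes from the grid to the whole path. The proof needs no point processes, thinning or tightness criterion. The same grid also gives their theorems on the inverse process, the planar point process, and record times and values.
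\end{abstract}

\maketitle

\section{Introduction}

Let $f:\XX\to\XX$ be a measurable map preserving a probability measure $\mu$, and let $\phi:\XX\to\R$ be measurable. Put
\[
X_i=\phi\circ f^{i-1},\qquad M_n=\max(X_1,\dots,X_n).
\]
We assume throughout that there are constants $a_n>0$, $b_n\in\R$ and a non-degenerate distribution function $G$ with
\begin{equation}\label{eq.tail}
n\mu\{X_1>u/a_n+b_n\}\to Q(u):=-\log G(u).
\end{equation}
Equivalently, $\mu\{X_1\le u/a_n+b_n\}^n\to G(u)$, so $G$ is of Gumbel, Fr\'echet or Weibull type \cite[Chapter 1]{LLR}. We only use the consequence that $G$ is continuous. In particular, $E=\{u:0<G(u)<1\}$ is an open interval carrying all the mass of $G$. The object of study is the random path
\[
Y_n(t)=a_n\bigl(M_{[nt]\vee1}-b_n\bigr),\qquad t>0.
\]

The main theorem of Holland and Todd \cite{HT} says that $Y_n$ converges to an extremal process under two conditions suited to chaotic dynamics. Our purpose is to give a simpler proof of it. The argument is contained in Sections \ref{sec.main-proof} and \ref{sec.recursion}.

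\subsection{Extremal processes and the Skorokhod topology}
The \emph{extremal-$G$ process} $Y_G$ is specified as follows. For $0=s_0<s_1<\dots<s_r$, the vector $(Y_G(s_k))_{k\le r}$ is distributed as the running maxima of $r$ independent variables with distribution functions $G^{s_k-s_{k-1}}$. Its paths can be taken to be \emph{step functions}, meaning right continuous and piecewise constant, with finitely many jumps in each compact subset of $(0,\infty)$; see \cite[Section 4.3]{Resnick}.

Let $\DD(0,\infty)$ be the space of right continuous functions with left limits. As in \cite{HT}, its $J_1$ topology is given by the separable metric
\begin{equation}\label{eq.metric}
\begin{split}
d(y,z)&=\int_0^1\!\int_1^\infty e^{-b}\bigl(1\wedge d_{a,b}(y,z)\bigr)\,db\,da,\\
d_{a,b}(y,z)&=\inf_h\bigl\{\|y\circ h-z\|\vee\|h-\mathrm{id}\|\bigr\}.
\end{split}
\end{equation}
Here $h$ runs over the increasing homeomorphisms of $[a,b]$, and $\|\cdot\|$ is the supremum norm on $[a,b]$. The space $\DD(E)$ is treated in the same way.

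We write $\dto$ for convergence in distribution. The following standard fact is a form of \cite[Theorem 3.2]{Billingsley}. It follows from the triangle inequality on testing against bounded Lipschitz functions.

\begin{lemma}\label{lem.approx}
Let $W_n,W_n^m,W^m,W$ be random elements of a separable metric space with metric $d\le1$. Then $W_n\dto W$, provided that
\begin{enumerate}
\item[(a)] $W_n^m\dto W^m$ as $n\to\infty$, for each $m$;
\item[(b)] $\lim_m\E\, d(W,W^m)=0$;
\item[(c)] $\lim_m\limsup_n\E\, d(W_n,W_n^m)=0$.
\end{enumerate}
\end{lemma}

\section{Main results: convergence of the maximum process and its inverse}

We first recall the hypotheses of \cite{HT}. We then state the theorem and compare our proof with earlier ones.

\subsection{The mixing and recurrence conditions}
For a finite set $A\subset\N=\{1,2,\dots\}$, let $M(A)=\max_{i\in A}X_i$, with $M(\emptyset)=-\infty$. Given $x_1,\dots,x_r>0$, consider thresholds $u_n^{(k)}$ satisfying
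\begin{equation}\label{eq.levels}
n\mu\{X_1>u_n^{(k)}\}\to x_k,\qquad 1\le k\le r.
\end{equation}

\begin{defn}
Condition $\mathcal D_r(u_n^{(k)})$ asks for positive integers $t_n=o(n)$ and numbers $\gamma_n=o(1/n)$ with the following property. For all disjoint finite sets $A_1,\dots,A_r\subset\N$ and all $w_0,\dots,w_r\in\{u_n^{(1)},\dots,u_n^{(r)}\}$, the event $B=\bigcap_{k=1}^r\{M(A_k+t_n)\le w_k\}$ satisfies
\[
\bigl|\mu(\{X_1>w_0\}\cap B)-\mu\{X_1>w_0\}\,\mu(B)\bigr|\le\gamma_n.
\]
\end{defn}

\begin{defn}
Condition $\mathcal D'_r(u_n^{(k)})$ asks that, for each $k\le r$,
\[
\lim_{q\to\infty}\limsup_{n\to\infty}\;
n\sum_{j=2}^{[n/q]}\mu\{X_1>u_n^{(k)},\,X_j>u_n^{(k)}\}=0.
\]
\end{defn}

In \cite{HT} our $\gamma_n$ is written $\gamma(n,t_n)$. The conditions are multi-level versions of those of Freitas, Freitas and Todd \cite{FFT}, which adapt Leadbetter's conditions \cite{LLR} to dynamics.

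\begin{thm}[{\cite[Theorem 2.3]{HT}}]\label{thm.main}
Assume \eqref{eq.tail}. Assume also that, for every $r\ge1$ and all $x_1,\dots,x_r>0$, conditions $\mathcal D_r(u_n^{(k)})$ and $\mathcal D'_r(u_n^{(k)})$ hold for some thresholds satisfying \eqref{eq.levels}. Then $Y_n\dto Y_G$ in $\DD(0,\infty)$ with the $J_1$ topology.
\end{thm}

Limit theorems of this kind go back to Lamperti \cite{Lamperti} for independent variables and to Welsch \cite{Welsch} under strong mixing. Since the work of Resnick \cite{Resnick75} and Adler \cite{Adler}, the usual route has been through a planar point process. The proof in \cite{HT} takes this route. It consists of a blocking argument with two nested inductions, two applications of Kallenberg's criterion linked by a computation with thinned Poisson processes, and a continuity theorem for the map from point measures to paths. The later extensions to clustered extremes \cite{FFM,FFT2} and to return distances \cite{Zhao} also go through point processes.

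The shortest related argument we know is that of P\`ene and Saussol \cite[Section 2]{PS}, who obtain a planar Poisson limit from a one-step recursion and Kallenberg's criterion; see \cite{Zweimuller} for another approach to such limits. They assume decorrelation from every event determined by the future visits to the target sets, whereas $\mathcal D_r$ concerns only events on which maxima stay below thresholds. The difference matters, because Kallenberg's criterion asks for the probability of avoiding an arbitrary finite union of rectangles. Bridging it is the purpose of the thinning in \cite{HT}.

We keep the recursion and dispense with Kallenberg's criterion, the thinning and the continuity theorem. The individual ideas are known. Besides \cite{PS}, the recursion appears in Hirata, Saussol and Vaienti \cite{HSV} and, for general events, in Isaev, Rodionov, Zhang and Zhukovskii \cite{IRZZ}. Its three error terms are familiar from the Chen--Stein method \cite{AGG}. Approximating a path by its values on a grid is classical \cite[Section 12]{Billingsley}. The comparison of a mean with an avoidance probability in \eqref{eq.crowded} below is the idea behind Kallenberg's criterion \cite{Kallenberg}. Our contribution is to show that these elementary steps suffice for Theorem \ref{thm.main} and its companions.

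The first companion concerns the inverse $y^\leftarrow(v)=\inf\{t>0:y(t)>v\}$, $v\in E$. We regard inverses as taking values in $[0,\infty]$, since a path of $Y_n$ need not exceed every level.

\begin{thm}[{\cite[Theorem 2.5]{HT}}]\label{thm.inverse}
Under the hypotheses of Theorem \ref{thm.main}, $Y_n^\leftarrow\dto Y_G^\leftarrow$ in $\DD(E)$ with the $J_1$ topology.
\end{thm}

\section{Record times and record values}

This section states the remaining limit theorems of \cite{HT}. None of it is needed for Theorem \ref{thm.main}.

\subsection{The planar point process}
Convergence in distribution of point processes means joint convergence of the numbers of points in any finitely many relatively compact Borel sets whose boundaries almost surely contain no point of the limit \cite[Chapter 4]{Kallenberg}. On $S=[0,\infty)\times\{u:G(u)>0\}$, consider
\[
\xi_n=\sum_{i\ge1}\delta_{(i/n,\;a_n(X_i-b_n))},
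\]
where points outside $S$ are discarded. We call the two coordinates \emph{time} and \emph{height}. Heights range over all of $\R$ except in the Fr\'echet case, where the restriction is needed for the limit to be locally finite.

Let $\xi$ be the Poisson process on $S$ with mean measure $\mathrm{Leb}\times\lambda_G$, where $\lambda_G(u,\infty)=Q(u)$. We realise $Y_G(t)$ as the greatest height of a point of $\xi$ with time at most $t$.

\begin{thm}[{\cite[Theorem 5.1]{HT}}]\label{thm.plane}
Under the hypotheses of Theorem \ref{thm.main}, $\xi_n\dto\xi$ on $S$.
\end{thm}

\subsection{The record point processes}
An index $\tau$ is a \emph{record time} if $X_\tau>X_i$ for all $i<\tau$. Summing over record times, put
\[
\mathcal R_n=\sum_\tau\delta_{\tau/n},\qquad
\mathcal V_n=\sum_\tau\delta_{a_n(X_\tau-b_n)}.
\]
Let $\mathcal R$ be the point process of jump times of $Y_G$, and $\mathcal V$ that of the values taken by $Y_G$. Both are Poisson \cite[Section 4.3]{Resnick}. The first has intensity $1/t$ on $(0,\infty)$, and the mean measure of the second gives mass $\log Q(v)-\log Q(w)$ to $[v,w]\subset E$.

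\begin{thm}[{\cite[Theorem 3.1]{HT}}]\label{thm.records}
Under the hypotheses of Theorem \ref{thm.main}, $\mathcal R_n\dto\mathcal R$ on $(0,\infty)$ and $\mathcal V_n\dto\mathcal V$ on $E$.
\end{thm}

\section{Generating extremal and jump processes from maxima on a grid}

For a bounded interval $I$, let $Z_n(I)=\max\{a_n(X_i-b_n):i/n\in I\}$. The conditions $\mathcal D_r$ and $\mathcal D_r'$ enter only through the next proposition, which is proved in Section \ref{sec.recursion}.

\begin{prop}\label{prop.maxima}
Assume the hypotheses of Theorem \ref{thm.main}, and let $0=s_0<s_1<\dots<s_r$. Then the variables $Z_n((s_{k-1},s_k])$, $1\le k\le r$, converge jointly in distribution to independent variables with distribution functions $G^{s_k-s_{k-1}}$. In particular, the finite dimensional distributions of $Y_n$ converge to those of $Y_G$.
\end{prop}

\subsection{The extremal process}\label{sec.main-proof}
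For $m\in\N$, divide $(0,\infty)$ into the \emph{cells} $I_k=((k-1)/m,k/m]$. For a path $y$, define
\[
y^m(t)=y\bigl(([mt]+1)/m\bigr).
\]
This moves each jump of a step function to the left endpoint of its cell. If no two jumps merge, the effect is just a small change of time.

\begin{lemma}\label{lem.round}
Let $y$ be a step function and let $0<a<b$. Suppose that $y$ has no jump in $J=[a,a+\frac1m]\cup[b,b+\frac1m]$, and that its jumps in $(a,b)$ lie in distinct cells. Then $d_{a,b}(y,y^m)\le1/m$.
\end{lemma}

\begin{proof}
Let $\sigma_1<\dots<\sigma_\ell$ be the jump times in $(a,b)$, with jump sizes $c_j$, and let $\sigma_j'$ be the left endpoint of the cell containing $\sigma_j$. By hypothesis $a<\sigma_1'<\dots<\sigma_\ell'<b$, and on $[a,b]$ we have
\[
y=y(a)+\sum_jc_j1_{[\sigma_j,b]},\qquad
y^m=y(a)+\sum_jc_j1_{[\sigma_j',b]}.
\]
Let $h$ fix $a$ and $b$, send each $\sigma_j'$ to $\sigma_j$, and be linear in between. Then $y\circ h=y^m$ and $\|h-\mathrm{id}\|\le1/m$.
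\end{proof}

Now fix $u\in E$ and $T\in\N$. Call $i/n$ an \emph{exceedance time} if $a_n(X_i-b_n)>u$, and let $K_n(I)$ be the number of exceedance times in $I$. A cell is \emph{crowded} if it contains at least two of them. By \eqref{eq.tail}, $\E K_n(I)\to|I|\,Q(u)$ for every bounded interval $I$. By Proposition \ref{prop.maxima}, $\mu\{K_n(I_k)=0\}\to e^{-Q(u)/m}$. Since $1_{\{K\ge2\}}\le K-1+1_{\{K=0\}}$ for every integer $K\ge0$, summing over the cells gives
\begin{equation}\label{eq.crowded}
\begin{split}
&\limsup_{n\to\infty}\mu\{\text{some cell in $(0,T]$ is crowded}\}\\
&\qquad\le mT\Bigl(\frac{Q(u)}m-1+e^{-Q(u)/m}\Bigr)\le\frac{TQ(u)^2}{2m}.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We check the conditions of Lemma \ref{lem.approx} for $Y_n$, $Y_n^m$, $Y_G^m$ and $Y_G$.

(a) The path $y^m$ depends continuously on $(y(k/m))_{k\ge1}\in\R^{\N}$, since coordinatewise convergence gives locally uniform convergence. Hence $Y_n^m\dto Y_G^m$ by Proposition \ref{prop.maxima}.

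(b) Given a path of $Y_G$ and two of its continuity points $a<b$, Lemma \ref{lem.round} applies for all large $m$. Dominated convergence in \eqref{eq.metric} gives $\E\,d(Y_G,Y_G^m)\to0$.

(c) Fix $0<a<b$, an integer $T\ge b$, and $u\in E$. If $Y_n(a)>u$, then every jump of $Y_n$ in $[a,\infty)$ occurs at an exceedance time. So Lemma \ref{lem.round} applies to $Y_n$ unless $Y_n(a)\le u$, or $J$ contains an exceedance time, or some cell in $(0,T]$ is crowded. Therefore
\[
\limsup_{n\to\infty}\E\bigl[1\wedge d_{a,b}(Y_n,Y_n^m)\bigr]
\le\frac1m+G(u)^a+\frac{2Q(u)}m+\frac{TQ(u)^2}{2m}.
\]
As $G(u)$ can be chosen arbitrarily small, the left side tends to $0$ as $m\to\infty$. It is also bounded by $1$. Integrating over $a$ and $b$ as in \eqref{eq.metric}, and using Fatou's lemma in $n$ and dominated convergence in $m$, we get $\lim_m\limsup_n\E\,d(Y_n,Y_n^m)=0$.
\end{proof}

\subsection{The planar, record and inverse processes}
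Fix $u\in E$ and $T\in\N$ again. Let $L_n$ and $L$ be the finite lists, in order of time, of the points of $\xi_n$ and $\xi$ in $(0,T]\times(u,\infty)$. Almost surely the entries of $L$ have distinct times and distinct heights. Give lists of equal length the supremum distance truncated at $1$, and put lists of different lengths at distance $1$.

\begin{lemma}\label{lem.lists}
Under the hypotheses of Theorem \ref{thm.main}, $L_n\dto L$.
\end{lemma}

\begin{proof}
Let $L_n^m$ list the pairs $(k/m,Z_n(I_k))$ with $k\le mT$ and $Z_n(I_k)>u$. Define $L^m$ in the same way from the greatest heights of $\xi$ over the cells, which are independent with distribution function $G^{1/m}$. Such a list depends continuously on the cell maxima as long as none of them equals $u$. So $L_n^m\dto L^m$ by Proposition \ref{prop.maxima}. Since the times in $L$ are distinct, $L^m\to L$ almost surely. Finally, $L_n^m$ is within $1/m$ of $L_n$ unless some cell in $(0,T]$ is crowded. Now apply \eqref{eq.crowded} and Lemma \ref{lem.approx}.
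\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.plane}]
Finitely many relatively compact subsets of $S$ lie in $[0,T]\times(u,\infty)$ for some $T$ and $u$. The numbers of points in these sets are functions of the list, locally constant at any list with no entry on their boundaries. The claim follows from Lemma \ref{lem.lists}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.records}]
Call an entry of a list \emph{leading} if it is strictly higher than all earlier entries. The leading entries of $L_n$ are exactly the rescaled records with time at most $T$ and height above $u$. Near a list with distinct heights, the set of positions of the leading entries is constant. By Lemma \ref{lem.lists}, the sublist of leading entries of $L_n$ therefore converges in distribution to that of $L$. As in the previous proof, the numbers of their times, or of their heights, in sets with almost surely unoccupied boundaries converge jointly.

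Let $[a,b]\subset(0,T]$. If $Y_n(a)>u$, then the points of $\mathcal R_n$ in $[a,b]$ are the times of leading entries that fall in $[a,b]$. Similarly, let $[v,w]\subset E$ with $u<v$. If $Y_n(T)>w$, then the points of $\mathcal V_n$ in $[v,w]$ are the heights of leading entries that fall in $[v,w]$. The same statements hold for $Y_G$, $L$, $\mathcal R$ and $\mathcal V$. The two exceptional events have probabilities $G(u)^a$ and $G(w)^T$ for $Y_G$, and probabilities tending to these values for $Y_n$. Both can be made arbitrarily small by the choice of $u$ and $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.inverse}]
Convergence in distribution in $\DD(E)$ follows from convergence of the restrictions in $\DD[v,w]$ for all $[v,w]\subset E$; see \cite[Section 2]{Whitt}. Choose $u\in E$ with $u<v$. Given a list, let $\Phi$ be the function sending $z\in[v,w]$ to the time of the first entry higher than $z$, or to $T$ if there is none.

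Suppose that the heights in a list are distinct and differ from $v$ and $w$. A small change of the list then moves the jump positions of $\Phi$ slightly, keeping their order, and changes its values slightly. Matching the jumps by a piecewise linear map, as in Lemma \ref{lem.round}, shows that $\Phi$ is $J_1$-continuous at such a list. Hence $\Phi(L_n)\dto\Phi(L)$.

On $[v,w]$ we have $Y_n^\leftarrow=\Phi(L_n)$ unless $Y_n(T)\le w$ or $Y_n(1/n)>u$, an event of probability $G(w)^T+o(1)$. Likewise $Y_G^\leftarrow=\Phi(L)$ outside an event of probability $G(w)^T$. Letting $T\to\infty$ finishes the proof.
\end{proof}

\section{Discussion}

The proofs make no use of the geometry of $\XX$, of a density for $\mu$, or of the form of $\phi$. These matter when the hypotheses are checked, and we refer to \cite[Section 4]{HT} for examples.

Section \ref{sec.main-proof} proves a little more than was stated. It uses only \eqref{eq.tail}, the finite dimensional convergence of $Y_n$, and the limit of $\mu\{K_n(I_k)=0\}$. By stationarity, the last probability differs from $\mu\{Y_n(1/m)\le u\}$ by $O(1/n)$. Thus, for any stationary sequence satisfying \eqref{eq.tail}, finite dimensional convergence of $Y_n$ to $Y_G$ already implies $J_1$ convergence, with no mixing or recurrence assumption.

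We derived the record statements from the lists $L_n$ because counting the jumps of a path is not $J_1$-continuous. If a step function $y$ is continuous at $1$, then $y+n^{-1}1_{[1,\infty)}$ tends uniformly to $y$ but always has an extra jump.

\section{Proof of Proposition \ref{prop.maxima}}\label{sec.recursion}

The proposed limit law is carried by the open box $E^r$. So it suffices to show that, for $v_1,\dots,v_r\in E$ and $x_k=Q(v_k)$,
\begin{equation}\label{eq.goal}
\mu\Bigl(\bigcap_{k=1}^r\bigl\{Z_n((s_{k-1},s_k])\le v_k\bigr\}\Bigr)\to\prod_{k=1}^re^{-x_k(s_k-s_{k-1})}.
\end{equation}
Take the thresholds $u_n^{(k)}$ that the hypothesis provides for $x_1,\dots,x_r$, and put $N=[ns_r]$. For $1\le i\le N$, let $k$ be the index with $s_{k-1}<i/n\le s_k$, and set
\[
U_i=\{X_i>u_n^{(k)}\},\qquad p_i=\mu(U_i),\qquad B_i=\bigcap_{j=i}^NU_j^c.
\]
For $i>N$ let $B_i=\XX$. The events $U_i$ and $\{X_i>v_k/a_n+b_n\}$ are nested, and their measures differ by $o(1/n)$, uniformly in $i$. Hence the left side of \eqref{eq.goal} is $\mu(B_1)+o(1)$.

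Write $C_i(B)=\mu(U_i\cap B)-p_i\mu(B)$. Since $B_i=B_{i+1}\setminus U_i$, we have the identity
\begin{equation}\label{eq.step}
\mu(B_i)=(1-p_i)\,\mu(B_{i+1})-C_i(B_{i+1}).
\end{equation}
After shifting time by $i-1$, condition $\mathcal D_r$ gives $|C_i(B_{i+t_n})|\le\gamma_n$. Next let $u_n=\min_ku_n^{(k)}$. We have $B_{i+1}\subset B_{i+t_n}$, and on the difference $X_j>u_n$ for some $j$ with $i<j<i+t_n$. Since $C_i$ is additive, stationarity yields
\[
|C_i(B_{i+1})|\le\varepsilon_n:=\gamma_n+\sum_{j=2}^{t_n}\mu\{X_1>u_n,\,X_j>u_n\}+t_n\,\mu\{X_1>u_n\}^2.
\]
Each of the three terms is $o(1/n)$. For the first this is part of $\mathcal D_r$. For the second it follows from $\mathcal D_r'$, because $t_n\le n/q$ eventually for every $q$. The third is $O(t_n/n^2)$.

Iterating \eqref{eq.step} from $\mu(B_{N+1})=1$, and using $0\le1-p_i\le1$, we obtain
\[
\Bigl|\mu(B_1)-\prod_{i=1}^N(1-p_i)\Bigr|\le N\varepsilon_n\to0.
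\]
The $k$th interval contributes $n(s_k-s_{k-1})+O(1)$ equal factors $1-x_k/n+o(1/n)$ to the product. So the product tends to the right side of \eqref{eq.goal}. \qed

\begin{thebibliography}{99}

\bibitem{Adler} R. J. Adler, \emph{Weak convergence results for extremal processes generated by dependent random variables}, Ann. Probab. \textbf{6} (1978), 660--667.

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. \textbf{17} (1989), 9--25.

\bibitem{Billingsley} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{FFM} A. C. M. Freitas, J. M. Freitas and M. Magalh\~aes, \emph{Complete convergence and records for dynamically generated stochastic processes}, Trans. Amer. Math. Soc. \textbf{373} (2020), 435--478; arXiv:1707.07071.

\bibitem{FFT} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{Hitting time statistics and extreme value theory}, Probab. Theory Related Fields \textbf{147} (2010), 675--710; arXiv:0804.2887.

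\bibitem{FFT2} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{Enriched functional limit theorems for dynamical systems}, arXiv:2011.10153.

\bibitem{HSV} M. Hirata, B. Saussol and S. Vaienti, \emph{Statistics of return times: a general framework and new applications}, Comm. Math. Phys. \textbf{206} (1999), 33--55.

\bibitem{HT} M. Holland and M. Todd, \emph{Weak convergence to extremal processes and record events for non-uniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 980--1001. Numbering refers to arXiv:1608.05620.

\bibitem{IRZZ} M. Isaev, I. Rodionov, R.-R. Zhang and M. Zhukovskii, \emph{Extremal independence in discrete random systems}, arXiv:2105.04917.

\bibitem{Kallenberg} O. Kallenberg, \emph{Random Measures}, 4th ed., Akademie-Verlag and Academic Press, 1986.

\bibitem{Lamperti} J. Lamperti, \emph{On extreme order statistics}, Ann. Math. Statist. \textbf{35} (1964), 1726--1737.

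\bibitem{LLR} M. R. Leadbetter, G. Lindgren and H. Rootz\'en, \emph{Extremes and Related Properties of Random Sequences and Processes}, Springer, 1983.

\bibitem{PS} F. P\`ene and B. Saussol, \emph{Spatio-temporal Poisson processes for visits to small sets}, Israel J. Math. \textbf{240} (2020), 625--665; arXiv:1803.06865.

\bibitem{Resnick75} S. I. Resnick, \emph{Weak convergence to extremal processes}, Ann. Probab. \textbf{3} (1975), 951--960.

\bibitem{Resnick} S. I. Resnick, \emph{Extreme Values, Regular Variation, and Point Processes}, Springer, 1987.

\bibitem{Welsch} R. E. Welsch, \emph{A weak convergence theorem for order statistics from strong-mixing processes}, Ann. Math. Statist. \textbf{42} (1971), 1637--1646.

\bibitem{Whitt} W. Whitt, \emph{Some useful functions for functional limit theorems}, Math. Oper. Res. \textbf{5} (1980), 67--85.

\bibitem{Zhao} B. Zhao, \emph{On record behaviours of returns for interval maps}, arXiv:2610.39928.

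\bibitem{Zweimuller} R. Zweim\"uller, \emph{Hitting times and positions in rare events}, arXiv:1810.10381.

\end{thebibliography}

\end{document}
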